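\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\pE{\tilde{\mathrm{E}}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cB{\mathcal{B}}
\def\tr{^{\mathrm T}}
\def\cl{\mathrm{cl}}
\def\dotleq{\mathrel{\dot\leq}}
\newcommand{\prob}[1]{\mathrm{P}\left(#1\right)}
\newcommand{\pf}[1][]{\noindent\emph{Proof#1:} }
\def\qed{\hfill$\blacksquare$\vspace{2mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy
\title{The Diversity Order of the \\ Semidefinite Relaxation Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semidefinite relaxation (SDR) is known to attain the maximum likelihood diversity when binary symbols are sent over a real Gaussian MIMO channel with no more inputs than outputs. We study how far this property extends when the relaxation is tightened to level $D$ of the Lasserre hierarchy. For $q$-ary PAM with $m$ inputs and $n$ outputs, we prove that the diversity lies between two values of $\frac12\min\{n,k(k+n-m)^+\}$. The lower one has $k$ of order $m^{1/q}D^{1-1/q}$. The upper one has $k$ of order $m^{1/r}D^3\log m$, where $r=q$ for $q\le3$, and $r$ is at least $3$ and proportional to $q$ otherwise. Twice these values hold for square QAM in complex Rayleigh fading. Two conclusions follow. For BPSK and QPSK, a fixed level has full diversity even with order $\sqrt m$ more inputs than outputs, while every fixed level has an error floor when the excess reaches order $\sqrt m\log m$. For 16-QAM and all larger square constellations, no fixed level has full diversity on large square channels: the diversity is at most $m^{2/3+o(1)}$, and full diversity requires a level that grows as a power of $m$.
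\end{abstract}

\begin{IEEEkeywords}
Semidefinite relaxation, Lasserre hierarchy, sum of squares, diversity, MIMO, detection.
\end{IEEEkeywords}

\section{Introduction}

The subject of this paper is symbol detection on the multiple-input multiple-output (MIMO) channel
\begin{equation}\label{eq:model}
y=Hs+v .
\end{equation}
The message $s$ is uniform on $\cS^m$, where $\cS=\{0,1,\dots,q-1\}$ is the $q$-ary PAM alphabet up to a shift and a scaling. The matrix $H\in\R^{n\times m}$ has i.i.d.\ standard Gaussian entries and is known to the receiver. The noise $v$ is white Gaussian with variance $\rho^{-1}$ per component. A detector has \emph{diversity} $d$ if its error probability decays as $\rho^{-d+o(1)}$ when the signal to noise ratio (SNR) $\rho$ grows.

The maximum likelihood (ML) detector minimizes $\|y-Hx\|$ over $x\in\cS^m$. Its diversity is $n/2$ for all $n$ and $m$, and this value is called full diversity. The minimization is NP-hard~\cite{Verdu}, and semidefinite relaxation (SDR)~\cite{TR,MDW} is a standard polynomial time substitute. Jald\'en and Ottersten~\cite{JO} proved that SDR has full diversity when $q=2$ and $n\ge m$, so that a convex program can match the error slope of a combinatorial search. Their theorem leaves out three cases of practical importance. For $n<m$ they obtained only a lower bound on the diversity. For complex channels their simulations suggested a loss. Larger constellations, for which many relaxations have been proposed~\cite{WES,Mob,MSJ}, were not analyzed.

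The natural remedy for a weak relaxation is a tighter one. SDR is the first level of the Lasserre, or sum of squares, hierarchy~\cite{Las,Par}, which has been applied to detection in~\cite{CHT}. Each fixed level is a semidefinite program of polynomial size, and level $m$ is exact. It is therefore reasonable to hope that some fixed level restores full diversity in the three missing cases.

The main contribution of this work is a two-sided estimate of the diversity at level $D$, for every constellation size and all numbers of antennas. It is stated in Theorem~\ref{th:main}, and in Theorem~\ref{th:complex} for complex channels. The hope is justified for two amplitude levels per real dimension, including QPSK, provided that $m-n$ is at most of order $\sqrt m$. This limit is sharp up to a logarithm. The hope fails for every larger PAM or square QAM constellation. On a square channel with 16-QAM, for example, all sufficiently high fixed levels have diversity between $m^{1/2}$ and $m^{2/3}$, up to constants and logarithms, while ML has diversity $m$. No complexity assumption is used.

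Full diversity can be reached by other means. Lattice reduction achieves it in polynomial time~\cite{TMK,JE}, so our negative result separates the hierarchy from lattice methods. The fixed-complexity sphere decoder~\cite{FSD} enumerates $k-1$ symbols and has a diversity guarantee of the same form as ours. In that language, a fixed level of the hierarchy is worth an exhaustive search over $m^{\Theta(1/q)}$ symbols. A different line of work lets $m$ grow and studies typical channels~\cite{TXH}. There, Papailiopoulos~\cite{Pap} recently reached the ML recovery threshold for binary square systems in polynomial time. Diversity is decided by rare channels and is not addressed by those results.

The proofs are related to the literature on sum of squares. Hsieh and Kothari~\cite{HK} showed that level $D$ refutes a random system of about $k^q/D^{q-1}$ equations of degree $q$ in $k$ unknowns. This is also the count suggested by Fr\"oberg's series~\cite{Fro} and, at fixed degree, by linearization~\cite{AG}. Lemma~\ref{lm:offset} obtains this count when only the constant terms of the linear forms are random, and adds the small ball estimate that diversity requires. In the other direction, Ghosh et al.~\cite{GJJ} showed that the hierarchy cannot exclude a binary vector from a typical subspace of $\R^m$ of dimension $m^{2/3+\epsilon}$. That dimension is too large to affect the diversity of a square channel, where only dimensions below $\sqrt m$ matter. We use instead the sparse constructions from bounded independence developed in~\cite{BGMT,BCK,KMOW}. Sparse instances have probability zero under fading, and the new step is to make them stable under all small dense perturbations.

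Section~\ref{sec:sdr} defines the detector and states the main theorem. Section~\ref{sec:outline} outlines the proof, whose two halves occupy Sections~\ref{sec:one} and~\ref{sec:two}. Complex channels and the remaining gaps are treated in Section~\ref{sec:ext}.

\section{Semidefinite Relaxation}\label{sec:sdr}

\subsection{The Level $D$ Detector}

Let $\cF_j$ be the span of the real functions on $\cS^m$ that depend on at most $j$ coordinates. A \emph{pseudo-expectation of level $D$} is a linear functional $\pE$ on $\cF_{2D}$ with $\pE1=1$ and $\pE g^2\ge0$ for all $g\in\cF_D$. These conditions amount to a semidefinite constraint of size $(qm)^{O(D)}$.

If $\phi\ge0$ depends on $j$ coordinates and $g\in\cF_{D-j}$, then $\pE[\phi g^2]=\pE[(\sqrt\phi\,g)^2]\ge0$. This has three consequences.
\begin{itemize}
\item An event involving at most $D$ coordinates has a nonnegative \emph{pseudo-probability}.
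\item For $\phi$ in a bounded subset of $\cF_j$ and $g\in\cF_{D-j}$, the value $\pE[\phi^2g^2]$ is at most a constant times $\pE g^2$.
\item If an event on $j$ coordinates has indicator $\chi$ and $\pE\chi>0$, then $F\mapsto\pE[\chi F]/\pE\chi$ is a pseudo-expectation of level $D-j$. This is called \emph{conditioning}.
\end{itemize}

The \emph{radius} of $\pE$ is the least $R\ge0$ such that
\begin{equation}\label{eq:radius}
\pE\big[\|y-Hx\|^2g^2\big]\le R^2\,\pE g^2\qquad\text{for all }g\in\cF_{D-1}.
\end{equation}
Thus \eqref{eq:radius} is the Lasserre relaxation of the sphere constraint $\|y-Hx\|\le R$. The \emph{level $D$ detector} finds a pseudo-expectation of minimum radius and rounds each $\pE x_i$ to the nearest point of $\cS$. The minimum exists by compactness, and it can be located by bisection over semidefinite feasibility problems. Ties may be broken in any measurable way. We write $P_D$ for the probability that the output differs from $s$.

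For $q=2$ and $D=1$ this is the SDR detector with the sign rounding of~\cite{JO}. For $D\ge m$ it is the ML detector. A common variant minimizes $\pE\|y-Hx\|^2$ instead of the radius. We call it the \emph{plain} detector, and our negative result covers it as well.

\subsection{Performance}

Put $\nu=n-m$ and $a^+=\max\{a,0\}$, and define the nondecreasing function
\[
\Delta(k)=\tfrac12\min\{n,\;k(k+\nu)^+\}.
\]
Following~\cite{ZT}, $f\dotleq g$ means $\limsup_{\rho\to\infty}\ln(f/g)/\ln\rho\le0$. The constants $c,C>0$ depend only on $q$. The notation $f\lesssim g$ allows a constant that also depends on $n$, $m$ and $D$.

\begin{theorem}\label{th:main}
Let $q\ge2$ and $q+2\le D\le m$. For every $n\ge1$,
\[
\rho^{-\Delta(k_+)}\dotleq P_D\dotleq\rho^{-\Delta(k_-)},
\]
where
\[
k_-=\big\lceil c\,m^{1/q}D^{1-1/q}\big\rceil,\qquad
k_+=\big\lceil C\,m^{1/r}D^3\ln m\big\rceil .
\]
Here $r=2$ for $q=2$, and $r$ is an integer with $\max\{3,c_0q\}\le r\le q$ for $q\ge3$, where $c_0>0$ is absolute. The lower bound on $P_D$ holds for all $D\ge2$, and also for the plain detector.
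\end{theorem}

Consider first $q=2$. Once $D$ exceeds an absolute constant, $k_-^2\ge2m$, and the diversity is exactly $n/2$ whenever $m-n\le k_-/2$. If $m-n\ge k_+$, the proof shows that $P_D$ stays bounded away from zero. At a fixed level the diversity therefore falls from $n/2$ to $0$ while the overload $m-n$ passes from order $\sqrt m$ to order $\sqrt m\ln m$.

Consider next $q\ge3$ and $n=m$. At a fixed level $D\ge q+2$ the diversity is at least of order $m^{2/q}$ and at most of order $m^{2/r}\ln^2m$. It is thus a vanishing fraction of the ML diversity, and its exponent in $m$ decreases as $1/q$. Full diversity requires $D\ge m^{1/18-o(1)}$, and it is attained when $D\ge Cm^{(q-2)/(2q-2)}$.

\section{The Diversity Proof, Outline}\label{sec:outline}

Errors at high SNR are caused by channels that are nearly singular. Up to constants, $H$ has $k$ singular values below the noise level with probability $\rho^{-k(k+\nu)^+/2}$. The receiver then sees $s$ only modulo a uniformly random subspace $V$ of dimension $k$. Almost surely $s+V$ contains no other point of $\cS^m$. The question is whether the relaxation can verify this. The answer changes at a critical dimension, which lies between $k_-$ and $k_+$.

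The first part of the proof treats small $k$. A pseudo-expectation that is not concentrated on $s$ has one of two forms. Either conditioning on one wrong symbol produces a true competing message, which is an event of ML type, or there are two different ways to condition on a pair of symbols. The two conditionings give two systems of polynomial constraints with independent constant terms. Lemma~\ref{lm:offset} shows that either system is unlikely to be feasible. The product of the two probabilities is no larger than the order of the ML error probability.

The second part treats large $k$. Lemma~\ref{lm:open} supplies an \emph{open} set of subspaces that carry false pseudo-expectations. An open set has positive probability, so only the $k$ small singular values need to be paid for. For suitable messages and noise, a false pseudo-expectation fits $y$ better than any that gives weight to the transmitted value of a certain symbol.

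\section{The Diversity Proof, Part I}\label{sec:one}

Write $z=x-s$. Call $\pE$ \emph{branching} if there are $i\ne j$, $b\ne0$ and $b_1\ne b_2$ such that the two events $(z_i,z_j)=(b,b_1)$ and $(z_i,z_j)=(b,b_2)$ have positive pseudo-probability. We use two events that depend only on $H$. The event $\cE_1(\delta)$ is that $\|Hz\|\le\delta$ for some nonzero $z\in\mathbb Z^m$ with $\|z\|_\infty<q$. The event $\cE_2(\delta)$ is that, for some $s$, a branching pseudo-expectation of level $D$ satisfies
\begin{equation}\label{eq:small}
\pE\big[\|Hz\|^2g^2\big]\le\delta^2\,\pE g^2\qquad\text{for all }g\in\cF_{D-1}.
\end{equation}

\begin{lemma}\label{lm:cases}
If the detector errs, then $\cE_1(2\|v\|)$ or $\cE_2(2\|v\|)$ occurs.
\end{lemma}

\pf
The point mass at $s$ has radius $\|v\|$, so the minimizer $\pE$ has radius at most $\|v\|$. The expression $2\|y-Hx\|^2+2\|v\|^2-\|Hz\|^2$ is a sum of squares of affine functions. Hence \eqref{eq:small} holds with $\delta=2\|v\|$. After an error, some event $z_i=b$ with $b\ne0$ has positive pseudo-probability. If $\pE$ is not branching, every $z_j$ takes a single value $z_j^*$ given this event. The conditional mean $z^*$ is then a nonzero integer vector, and $\|Hz^*\|^2\le\pE[\|Hz\|^2\mid z_i=b]\le\delta^2$. \qed

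The next lemma is the core of this section. Let $p(x)=x(x-1)\cdots(x-q+1)$ and fix an integer $h\ge q$. For variables $t=(t_1,\dots,t_k)$, let $\cK_0$ be the set of linear functionals $L$ on polynomials of degree at most $2h$ such that
\[
L1=1,\qquad L(g^2)\ge0\ \ (\deg g\le h),\qquad L(t_a^2g^2)\le q^2L(g^2)\ \ (\deg g<h,\ a\le k).
\]
All moments of such an $L$ are at most $q^{2h}$ in modulus, so $\cK_0$ is compact and convex. Put
\[
\xi=\frac{h}{11q(k+h)},\qquad M_0(k,h)=\big\lceil23(h+1)\xi^{-q}\big\rceil\le C\,\frac{(k+h)^q}{h^{q-1}} .
\]

\begin{lemma}\label{lm:offset}
Let $\ell_1,\dots,\ell_M$ be any linear forms in $t$ with coefficients in $[-B,B]$, where $M\ge M_0=M_0(k,h)$. Let $\Gamma$ be the set of $\gamma\in[-B,B]^M$ for which some $L\in\cK_0$ satisfies
\begin{equation}\label{eq:rows}
L\big(p(\ell_l+\gamma_l)^2g^2\big)\le\eta^2L(g^2)\qquad(\deg g\le h-q)
\end{equation}
for $l=1,\dots,M$. Then the volume of $\Gamma$ is $O(\eta^{3(M-M_0)/4})$ as $\eta\to0$, uniformly in the linear forms.
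\end{lemma}

\pf
Draw the $\gamma_l$ independently and uniformly, one at a time. Let $\cK_l\subset\cK_0$ be defined by the first $l$ conditions \eqref{eq:rows}. While $\cK_l$ is nonempty, let $L_l$ be its centroid. Let $G_{l,d}$ be the Gram matrix of the form $L_l(gg')$ on the monomials of degree at most $d$. Put $N=1+\dim\cK_0$. By Minkowski's theorem on centroids~\cite{Sch}, $L_{l-1}-(L_l-L_{l-1})/(N-1)$ belongs to $\cK_{l-1}$. Its Gram matrices are positive semidefinite, so
\begin{equation}\label{eq:dom}
G_{l,d}\preceq N\,G_{l-1,d}\qquad(0\le d\le h).
\end{equation}

Call step $l$ \emph{good} if $\cK_{l-1}$ is empty, or if
\begin{equation}\label{eq:good}
L_{l-1}\big(p(\ell_l+\gamma_l)^2g^2\big)\ge\eta^{3/2}L_{l-1}(g^2)\qquad(\deg g\le h-q).
\end{equation}
We first show that a step fails to be good with conditional probability $O(\eta^{3/4})$. This is an elementary form of Wegner's estimate~\cite{Weg}. Polynomials of degree at most $h$, modulo null vectors, form a Euclidean space under $L_{l-1}$. Multiplication by $\ell_l$ is well defined and symmetric on the subspace of degree less than $h$, so it extends to a self-adjoint operator $T$ that does not depend on $\gamma_l$. For $\deg g\le h-q$ we have $p(\ell_l+\gamma_l)g=p(T+\gamma_l)g$. Since $|p(x)|\ge\frac12\mathrm{dist}(x,\cS)$, condition \eqref{eq:good} holds unless $\gamma_l$ is within $2\eta^{3/4}$ of $\cS-\lambda$ for an eigenvalue $\lambda$ of $T$. This proves the claim.

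It remains to show that $\cK_M$ is empty after $M_0$ good steps, when $\eta$ is small. Assume that it is not, and set
\[
\theta=1/\ln(1/\eta),\qquad w_{l,d}=\mathrm{Tr}\,(G_{l,d})^\theta .
\]
Any positive constant raised to the power $\theta$ tends to $1$. Hence $w_{l,0}=1$ and $w_{l,d}\le\binom{k+d}{d}+o(1)$, and \eqref{eq:dom} gives $w_{l,d}\le w_{l-1,d}+o(1)$.

Suppose that step $l$ is good and $q\le d\le h$. Write $G=G_{l-1,d}$, $G'=G_{l,d}/N$ and $G^-=G_{l-1,d-q}$. Let $F$ be the matrix of multiplication by $p(\ell_l+\gamma_l)$ from degree at most $d-q$ to degree at most $d$. It has bounded norm, and it is injective because the multiplier is nonzero by \eqref{eq:good}. From \eqref{eq:rows}--\eqref{eq:good},
\[
G'\preceq G,\qquad F\tr GF\succeq\eta^{3/2}G^-,\qquad F\tr G'F\preceq\eta^2G^- .
\]
Put $\tilde G=(F\tr F)^{-1/2}G^-(F\tr F)^{-1/2}$. Schur complements are monotone, so for each $\mu>0$
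\[
\frac{\det(\mu I+G)}{\det(\mu I+G')}\ge
\frac{\det F\tr(\mu I+G)F}{\det F\tr(\mu I+G')F}\ge
\frac{\det(\mu I+\eta^{3/2}\tilde G)}{\det(\mu I+\eta^2\tilde G)} .
\]
Take logarithms and integrate against $\mu^{\theta-1}d\mu$. The integral $\int_0^\infty\ln(1+\lambda/\mu)\mu^{\theta-1}d\mu$ is a fixed positive multiple of $\lambda^\theta$. Therefore
\[
\mathrm{Tr}\,G^\theta-\mathrm{Tr}\,(G')^\theta\ge\kappa\,\mathrm{Tr}\,\tilde G^\theta,\qquad\kappa=e^{-3/2}-e^{-2}>\tfrac2{23}.
\]
The ordered eigenvalues of $\tilde G$ are at least $\|F\|^{-2}$ times those of $G^-$. We obtain
\begin{equation}\label{eq:drop}
w_{l,d}\le w_{l-1,d}-\kappa\,w_{l-1,d-q}+o(1).
\end{equation}

Now let $\Phi_l=\sum_{d=0}^hw_{l,d}\,\xi^d$, so that $\Phi_l\ge1$. For small $\eta$ we have $\Phi_0\le(1-\xi)^{-k-1}+o(1)\le e^h$. If $h-q<d\le h$, then $d\ge h/q$ and
\[
\binom{k+d}{d}\xi^d\le\Big(\frac{e(k+h)\xi}{d}\Big)^d\le\Big(\frac e{11}\Big)^d .
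\]
The top $q$ terms of $\Phi_l$ thus sum to less than $\frac13+o(1)\le\frac12\Phi_l$. By \eqref{eq:drop}, a good step gives $\Phi_l\le(1-\kappa\xi^q/2)\Phi_{l-1}+o(1)$, and any step gives $\Phi_l\le\Phi_{l-1}+o(1)$. After $M_0$ good steps, $\Phi_M\le e^{h}e^{-h-1}+o(1)<1$. This is a contradiction.

Hence $\gamma\in\Gamma$ requires more than $M-M_0$ steps that are not good. A union bound over their positions completes the proof. \qed

\begin{lemma}\label{lm:subspace}
Let $q\le h\le D-2$, $k\ge2$ and $k+M_0(k,h)\le m/3$. Let $V$ be a uniformly random $k$-dimensional subspace of $\R^m$, and let $\Pi$ be the projection onto $V^\perp$. Consider the event that, for some $s$, a branching pseudo-expectation of level $D$ satisfies $\pE[\|\Pi z\|^2g^2]\le\eta^2\pE g^2$ for all $g\in\cF_{D-1}$. Its probability is $\lesssim\eta^m$.
\end{lemma}

\pf
We may assume that $\eta$ is small and, by a union bound, fix $s,i,j,b,b_1,b_2$. Let $\pE_1$ and $\pE_2$ be the two conditioned pseudo-expectations. They satisfy the assumed inequality for $g\in\cF_{D-3}$. Their means are bounded and lie within $\eta$ of $V$. The $i$th and $j$th entries of these means form a matrix with determinant $b(b_2-b_1)$, a nonzero integer.

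Let $W$ be an $m\times k$ matrix whose columns are an orthonormal basis of $V$. By the above, rows $i$ and $j$ of $W$ span an area bounded away from zero. For any proper subspace of $\R^k$, some row of $W$ is at distance at least $m^{-1/2}$ from it. We can therefore extend $\{i,j\}$ greedily to a set $P$ of $k$ rows with $|\det W_P|\gtrsim1$. Then
\[
V=\{z:\ z_{P^c}=Az_P\},
\]
where the entries of $A$ are $\lesssim1$. Fix $P$ by another union bound. The matrix $A$ is distributed as $Y_{P^c}Y_P^{-1}$ for a standard Gaussian $m\times k$ matrix $Y$. Its density is at most $\mathrm E|\det Y_P|^{m-k}<\infty$. It thus suffices to bound the volume of the set of possible $A$.

Let $t=z_{P\setminus\{i,j\}}$. For $l\notin P$ and $\iota=1,2$, define
\[
\ell_l=\sum_{a\in P\setminus\{i,j\}}A_{la}z_a,\qquad\gamma_l^\iota=s_l+A_{li}b+A_{lj}b_\iota .
\]
Under $\pE_\iota$, the difference $e_l=x_l-\ell_l-\gamma_l^\iota$ equals $(z_{P^c}-Az_P)_l$. This is a bounded linear function of $\Pi z$. As $p(x_l)=0$, we have $p(\ell_l+\gamma_l^\iota)=e_l\phi_l$, where $\phi_l$ lies in a bounded subset of $\cF_{q-1}$. For a polynomial $g(t)$ of degree at most $h-q$, the product $\phi_lg$ is in $\cF_{D-3}$. Hence
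\[
\pE_\iota\big[p(\ell_l+\gamma_l^\iota)^2g^2\big]\lesssim\eta^2\,\pE_\iota[\phi_l^2g^2]\lesssim\eta^2\,\pE_\iota g^2 .
\]
The restriction of $\pE_\iota$ to polynomials in $t$ belongs to $\cK_0$. So $\gamma^1$ and $\gamma^2$ both lie in the set $\Gamma$ of Lemma~\ref{lm:offset}, taken with $k-2$ variables, $M=m-k$, and a constant multiple of $\eta$.

Fix the columns of $A$ other than $i$ and $j$, which fixes $\Gamma$. The map from the two remaining columns to $(\gamma^1,\gamma^2)$ is affine, with a Jacobian of modulus at least one. These columns are therefore confined to a volume of at most
\[
\mathrm{vol}(\Gamma)^2\lesssim\eta^{3(m-k-M_0(k,h))/2}\le\eta^m .
\]
Integration over the other columns proves the lemma. \qed

\begin{lemma}\label{lm:upper}
Under the assumptions of Theorem~\ref{th:main}, $P_D\dotleq\rho^{-\Delta(k_-)}$.
\end{lemma}

\pf
Put $k=k_--1$ and $E=(k+1)(k+1+\nu)$. We may assume $k+\nu\ge0$, since otherwise $\Delta(k_-)=0$. We claim that, for small $\delta$,
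\begin{equation}\label{eq:events}
\prob{\cE_1(\delta)\cup\cE_2(\delta)}\lesssim\delta^{\min\{n,E\}}\ln(1/\delta).
\end{equation}
The event $\cE_1$ involves finitely many Gaussian vectors $Hz\in\R^n$, so its probability is $\lesssim\delta^n$.

Let $\sigma_1\le\dots\le\sigma_m$ be the square roots of the eigenvalues of $H\tr H$. On $\cE_2(\delta)$, the two conditional means $\bar z$ satisfy $\|H\bar z\|\le\delta$ and $\|\bar z\|\ge1$, and they span an area of at least one. Thus $\sigma_1\le\delta$ and $\sigma_2\lesssim\delta$. If $k\le1$, the claim now follows from \eqref{eq:sv1} in Appendix~\ref{app:sv}.

Let $k\ge2$, and choose $h=\max\{q,\lfloor c_1D\rfloor\}$ with $c_1\le\frac12$. Then $c_1D/2\le h\le D-2$ and
\[
k+M_0(k,h)\le cm+C\big(c^qc_1^{1-q}m+c_1m+q\big).
\]
Also $2\le k<cm$, so $m>2/c$. Choosing first $c_1$ and then $c$ small makes the right side at most $m/3$.

Let $V$ be spanned by the right singular vectors of $\sigma_1,\dots,\sigma_k$. It is uniform and independent of the singular values. Since $\|Hz\|^2-\sigma_{k+1}^2\|\Pi z\|^2$ is a sum of squares of linear forms, Lemma~\ref{lm:subspace} applies with $\eta=\delta/\sigma_{k+1}$. It gives
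\[
\prob{\cE_2(\delta)}\lesssim\mathrm E\Big[1_{\{\sigma_1\le\delta\}}\min\{1,(\delta/\sigma_{k+1})^m\}\Big].
\]
Divide the range $\delta\le\sigma_{k+1}\le1$ into dyadic intervals with upper endpoints $b$. If $\nu\ge0$, then by \eqref{eq:sv2} each interval contributes $\lesssim(\delta/b)^m\delta^{\nu+1}b^{E-\nu-1}\le\delta^{\min\{n+1,E\}}$. If $\nu<0$, then by \eqref{eq:sv1} it contributes $\lesssim(\delta/b)^mb^E\le\delta^{\min\{m,E\}}$. The ranges $\sigma_{k+1}<\delta$ and $\sigma_{k+1}>1$ contribute $\lesssim\delta^E$ and $\lesssim\delta^n$. This proves \eqref{eq:events}.

The noise is now averaged out as in~\cite{JO}. For each small $\epsilon>0$, the left side of \eqref{eq:events} is at most a constant times $\delta^{2\Delta(k_-)-\epsilon}$ for all $\delta>0$. Substitute $\delta=2\|v\|$ and apply Lemma~\ref{lm:cases}. The noise is independent of $H$ and $\sqrt\rho\,\|v\|$ has finite moments, so the lemma follows. \qed

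\section{The Diversity Proof, Part II}\label{sec:two}

Say that $\pE$ is \emph{carried by} an affine subspace if $\pE[\lambda F]=0$ for every affine function $\lambda$ that vanishes on the subspace and every $F\in\cF_{2D-1}$.

\begin{lemma}\label{lm:open}
Let $M,D\ge1$ and $k\ge CM^{1/r}D^3\ln(3M)$. There is a nonempty open set $\cO$ of affine maps $\R^k\to\R^M$ such that the image of each $X\in\cO$ carries a pseudo-expectation of level $D$ on $\cS^M$.
\end{lemma}

\pf See Appendix~\ref{app:open}. \qed

When $k<M$, almost all of these images miss $\cS^M$ entirely. The construction begins with a sparse map, each coordinate of which is a sum of $K$ signs. The sum is restricted to at most $q$ equally spaced values, under a law that looks uniform on any $2r-1$ of the signs. A positive functional satisfying all these constraints exists when the sums overlap little.

This alone is not enough. A parity constraint, for instance, is destroyed by the slightest change of its coefficients. We therefore take $K$ larger than the level. We then prove that the functional has no null vectors beyond those forced by the constraints, and that the forced ones span a space whose dimension is stable under perturbation. Together these two facts make the feasible instances an open set.

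\begin{lemma}\label{lm:error}
Let $D\ge2$ and $\max\{k_+,m-n\}\le k<m$. Then both the level $D$ detector and the plain detector have error probability $\gtrsim\rho^{-k(k+\nu)/2}$ for large $\rho$.
\end{lemma}

\pf
Apply Lemma~\ref{lm:open} with $m-1$ coordinates and $k-1$ parameters. Choose $X_0\in\cO$ whose linear part has no vanishing maximal minor. Its left null space then contains a vector $\lambda\in\R^{m-1}$ without zero entries. Define a message by $s_m=0$ and, for $l<m$, by $s_l=0$ if $\lambda_l>0$ and $s_l=q-1$ otherwise. This message is sent with probability $q^{-m}$.

The vectors $(X_0(u),1)-s$ span a subspace $V_0$ of dimension $k$. Extend $\lambda$ by a last entry to a vector $w_0\perp V_0$. There is a neighborhood of $V_0$ whose members $V$ have the following two properties.
\begin{enumerate}
\item The projection $w$ of $w_0$ onto $V^\perp$ has the signs of $\lambda$ in its first $m-1$ entries. Hence $w_lz_l\ge0$ for $l<m$ and all $x\in\cS^m$.
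\item For every sufficiently short $z_0$, the slice $\{x\in s+z_0+V:x_m=1\}$ is the image of a map $(X(\cdot),1)$ with $X\in\cO$.
\end{enumerate}

Put $\epsilon=\rho^{-1/2}$. Consider the channels for which $\sigma_k\le\epsilon$, $1\le\sigma_{k+1}\le\sigma_m\le2$, and the span $V$ of the first $k$ right singular vectors lies in this neighborhood. By \eqref{eq:sv3} they have probability $\gtrsim\epsilon^{k(k+\nu)}$.

Let $a\in HV^\perp$ be the unit vector for which $H\tr a$ is a positive multiple of $w$. Put $R_0=(2+2mq^2)^{1/2}$, and define $z_0\in V^\perp$ by $Hz_0=-(2R_0+1)\epsilon a$. Then $\|z_0\|\lesssim\epsilon$. Given $H$, the event $\|v-Hz_0\|\le\epsilon$ has a positive probability that does not depend on $\epsilon$. We show that it forces an error.

By the second property, some pseudo-expectation $\pE_0$ is carried by $s+z_0+V$. Write $y-Hx=(v-Hz_0)-H(z-z_0)$. The component of $z-z_0$ in $V^\perp$ vanishes under $\pE_0$, and $H$ has norm at most $\epsilon$ on $V$. Also $|z_l-z_{0,l}|\le q$ for each $l$. So $\pE_0$ has radius at most $R_0\epsilon$.

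Now let $\pE$ be the minimizer used by the detector. Let $\chi$ be the indicator of $x_m=0$ and put $\pi=\pE\chi$. The function $Y=a\tr(Hx-y)$ is a positive multiple of $w\tr z$ plus the constant $-a\tr v\ge2R_0\epsilon$. By the first property, $\chi\,w\tr z$ is a sum of nonnegative functions of two coordinates. Hence $\pE[\chi Y]\ge2R_0\epsilon\pi$, and the Cauchy--Schwarz inequality yields
\[
\pE\big[\chi\|y-Hx\|^2\big]\ge\pE[\chi Y^2]\ge4R_0^2\epsilon^2\pi .
\]
For the level $D$ detector, \eqref{eq:radius} with $g=\chi$ bounds the left side by $R_0^2\epsilon^2\pi$, so $\pi=0$. For the plain detector the left side is at most $R_0^2\epsilon^2$, so $\pi\le\frac14$. In both cases $\pE x_m\ge\frac34$, and the last symbol is decided wrongly. \qed

For the level $D$ detector, every minimizer gives pseudo-probability zero to the transmitted value of $x_m$. The loss therefore cannot be repaired by sampling from its marginals or by conditioning it.

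\vspace{1mm}
\pf[ (of Theorem~\ref{th:main})]
The upper bound on $P_D$ is Lemma~\ref{lm:upper}. For the lower bound put $k=\max\{k_+,m-n\}$, and note that $\Delta(k)=\Delta(k_+)$. No detector has a smaller error probability than the ML detector, whose diversity is $n/2$. This settles the case $\Delta(k)=n/2$. Otherwise $k<m$, and Lemma~\ref{lm:error} applies. \qed

\section{Extensions}\label{sec:ext}

\subsection{Complex Channel Matrices}

Let $H\in\mathbb C^{n\times m}$ and $v$ have i.i.d.\ circularly symmetric Gaussian entries, and let the symbols belong to the $q^2$-QAM constellation $\cS+\mathrm i\cS$. The detector is applied to the $2m$ real coordinates.

\begin{theorem}\label{th:complex}
For $q+4\le D\le m$, and with adjusted constants $c$ and $C$,
\[
\rho^{-2\Delta(k_+)}\dotleq P_D\dotleq\rho^{-2\Delta(k_-)} .
\]
The lower bound holds for all $D\ge2$ and also for the plain detector.
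\end{theorem}

\pf
Subspaces are now complex, and the exponents in Appendix~\ref{app:sv} and in $\prob{\cE_1}$ are doubled. Lemmas~\ref{lm:offset} and~\ref{lm:open} are used in their real form.

For the upper bound, define branching with complex symbols. Conditioning on two symbols costs four levels, so we take $h=\max\{q,\lfloor c_1D\rfloor\}\le D-4$ with $c_1\le\frac13$. The pairs $(b,b_1)$ and $(b,b_2)$ are linearly independent over $\mathbb C$. The proof of Lemma~\ref{lm:subspace} thus gives a complex matrix $A$ with bounded density, and an invertible affine map from two of its columns to $(\gamma^1,\gamma^2)$. Apply Lemma~\ref{lm:offset} to the $2(m-k)$ real and imaginary parts of the rows, with $2(k-2)$ real variables. The resulting exponent is $\frac32(2(m-k)-M_0(2k,h))$, which is at least $2m$ for small $c_1$ and $c$. Every exponent in Lemma~\ref{lm:upper} is therefore doubled.

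For the lower bound, apply Lemma~\ref{lm:open} with $2(m-1)$ real coordinates. Choose $X_0:\R^{k-1}\to\mathbb C^{m-1}$ in $\cO$ whose linear part has no vanishing complex maximal minor. There is a vector $\lambda$ orthogonal over $\mathbb C$ to its columns, with all real and imaginary parts nonzero. Their signs define $s_1,\dots,s_{m-1}$ as before. Let $V_0$ be the complex span of the vectors $(X_0(u)-(s_1,\dots,s_{m-1}),1)$, and extend $\lambda$ to $w_0\perp V_0$. After a small change of $X_0(0)$, the last entry of $w_0$ has a nonzero imaginary part. Let its sign define $\mathrm{Im}\,s_m$, and put $\mathrm{Re}\,s_m=0$. For $V$ near $V_0$, the slice $x_m=s_m+1$ of $s+z_0+V$ contains the image of a map $(X(\cdot),s_m+1)$ with $X\in\cO$. The proof of Lemma~\ref{lm:error} now applies with the real inner product, with $2m$ in place of $m$ in $R_0$, and with $\chi$ the indicator of $\mathrm{Re}\,x_m=0$. \qed

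In particular, a fixed level has the full diversity $n$ for QPSK whenever $m-n$ is at most of order $\sqrt m$. No fixed level has it for 16-QAM on large square channels.

\subsection{The Remaining Gaps}

At a fixed level, $k_-$ and $k_+$ agree up to a logarithm for $q=2$ and $q=3$. For $q\ge4$ we have determined the exponent of $m$ only up to a constant factor. Matching $2q-1$ moments with $q$ points forces a Gaussian quadrature rule, and for long sums its nodes are not equally spaced when $q\ge4$. Our construction therefore cannot give $r=q$ in that range. We also do not know the true dependence on $D$, which lies between $D^{1-1/q}$ and $D^3$ in the bounds above. Finally, the upper bound on $P_D$ uses the radius constraint \eqref{eq:radius} and is not claimed for the plain detector.

\section{Conclusions}

We have bounded the diversity of the semidefinite relaxation hierarchy from both sides, for PAM and square QAM and for any numbers of antennas. With two amplitude levels per real dimension, relaxations of polynomial size retain full diversity on complex channels and under an overload of order $\sqrt m$. With more amplitude levels, every fixed level of the hierarchy loses all but a vanishing fraction of the diversity of a large square channel. Within this hierarchy, the full diversity of SDR is thus a property of binary signalling.

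\appendices

\section{Small Singular Values}\label{app:sv}

The ordered nonzero singular values $\varsigma_1\le\varsigma_2\le\cdots$ of $H$ have a joint density proportional to
\[
\prod_j\varsigma_j^{|\nu|}e^{-\varsigma_j^2/2}\prod_{i<j}(\varsigma_j^2-\varsigma_i^2),
\]
and the singular vectors are uniform and independent of them~\cite{Mui}. The first $(m-n)^+$ of the $\sigma_j$ are zero. Bounding $\varsigma_j^2-\varsigma_i^2$ by $\varsigma_j^2$ and integrating gives, for $0<a\le b\le1$,
\begin{align}
\prob{\sigma_k\le b}&\lesssim b^{k(k+\nu)^+},\label{eq:sv1}\\
\prob{\sigma_1\le a,\ \sigma_k\le b}&\lesssim a^{\nu+1}b^{k(k+\nu)-\nu-1}\qquad(\nu\ge0).\label{eq:sv2}
\end{align}
Rescaling the small singular values by $b$ gives, for $\max\{1,m-n\}\le k<m$ and small $b$,
\begin{equation}\label{eq:sv3}
\prob{\sigma_k\le b,\ 1\le\sigma_{k+1}\le\sigma_m\le2}\gtrsim b^{k(k+\nu)} .
\end{equation}
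In the complex case the density has the factors $\varsigma_j^{2|\nu|+1}$ and $(\varsigma_j^2-\varsigma_i^2)^2$, and all exponents are doubled~\cite{ZT}.

\section{Proof of Lemma~\ref{lm:open}}\label{app:open}

We work with variables $u\in\{\pm1\}^k$ and write $u(B)=\sum_{a\in B}u_a$. Let $\cB_d$ be the space of multilinear polynomials of degree at most $d$, and put $d_0=4qD$. The local distributions in Part~C and their positivity go back to~\cite{BGMT,BCK,KMOW}. We organize that argument with a modular weight, as in Hrushovski's construction~\cite{Hru}, because we need an exact orthogonal decomposition.

\subsection{The Local Law}

We need integers $r\le q_0\le q$, with $r$ as in Theorem~\ref{th:main}, and an integer $K$ with $8qD+16r\le K\le CD$. We also need a law whose support is an arithmetic progression $b_0<\dots<b_{q_0-1}$ of integers, with $b_j\equiv K\pmod2$ and $|b_j|\le K/4$. Its first $2r-1$ moments must be those of a sum of $K$ fair signs.

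For $q_0=r=2$, let $K$ be a square and use the uniform law on $\pm\sqrt K$. For $q_0=r=3$, let $K=(j^2+2)/3$ with $j$ even and not divisible by $3$. Give each of $\pm j$ the mass $K/(2j^2)$, and give the rest to $0$. The second and fourth moments are then $K$ and $3K^2-2K$, as required.

For larger $r$ we use two classical inequalities for the standard Gaussian density $\varphi$~\cite{Mha}. There is an absolute constant $C_1\ge1$ such that, for a polynomial $P$ of degree less than $2r$,
\[
\int|(P\varphi)'|\le C_1\sqrt r\int|P|\varphi,\qquad\int_{|x|>C_1\sqrt r}|P|\varphi\le\frac1{10}\int|P|\varphi .
\]
Take a symmetric grid through $0$ with spacing $1/(10C_1\sqrt r)$ that covers $|x|\le C_1\sqrt r$. It has $q_0=O(r)$ points. Suppose that $P\ne0$ is nonnegative on the grid. On each cell, the negative part of $P\varphi$ is at most the integral of $|(P\varphi)'|$ over the cell. So the negative part has total integral at most $\frac15\int|P|\varphi$, and $\int P\varphi>0$. By separation, the Gaussian moments of orders $1,\dots,2r-1$ form an interior point of the convex hull of the moment vectors of the grid points. This property survives small changes of the grid and of the moments. For every large even $K$, scale the grid by $\sqrt K$ and round its spacing to an even integer. The binomial moments are then matched with strictly positive weights. This gives $r\ge c_0q$.

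Draw $u\in\{\pm1\}^K$ by drawing its sum from this law and then choosing uniformly among the vectors with that sum. Let $\psi$ be the density of $u$ relative to the uniform law. The conditional mean of a monomial of degree $j$, given the sum, is a polynomial of degree $j$ in the sum. Hence any $2r-1$ coordinates are uniform under $\psi$.

\subsection{Blocks and Closed Configurations}

Put $\zeta=1/\ln(3M)$ and $N=\lceil2d_0/\zeta\rceil+1$. There are $K$-element \emph{blocks} $B_1,\dots,B_M\subset\{1,\dots,k\}$ such that
\begin{equation}\label{eq:expand}
\text{any $j\le N$ blocks cover at least $(K-r+\zeta)j$ points.}
\end{equation}
To see this, draw the blocks at random, point by point. Among $j$ given blocks, each draw repeats an earlier point with conditional probability at most $2KN/k$. The probability of at least $(r-\zeta)j$ repeats is thus at most $(2eK^2N/k)^{(r-\zeta)j}$. This is at most $(3M)^{-j}$ if $k\ge2eK^2N(3M)^{1/(r-\zeta)}$. The hypothesis of the lemma ensures this, since $(3M)^{1/(r-\zeta)}\le e(3M)^{1/r}$. A union bound proves \eqref{eq:expand}.

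A \emph{configuration} $\mathsf C=(A,J)$ consists of a set $A$ of points and a set $J$ of indices with $B_f\subset A$ for $f\in J$. Unions, intersections and inclusions are taken componentwise. The weight
\[
\omega(\mathsf C)=|A|-(K-r)|J|
\]
satisfies $\omega(\mathsf C\cup\mathsf C')+\omega(\mathsf C\cap\mathsf C')=\omega(\mathsf C)+\omega(\mathsf C')$. Call $\mathsf C$ \emph{small} if $|J|\le N$. Then $\omega(\mathsf C)\ge\zeta|J|$ by \eqref{eq:expand}. A small configuration of weight at most $d_0$ therefore has $|J|\le(N-1)/2$, and the union of two of them is small.

Call $\mathsf C$ \emph{closed} if it is small, $\omega(\mathsf C)\le d_0$, and every small proper extension has larger weight. The empty configuration is closed. Adding a single block shows that, for closed $\mathsf C$,
\begin{equation}\label{eq:meet}
|B_f\cap A|<r\qquad(f\notin J).
\end{equation}
If $\mathsf C$ is closed and $\mathsf E$ is small of weight at most $d_0$, modularity gives $\omega(\mathsf E\cap\mathsf C)\le\omega(\mathsf E)$, with equality only if $\mathsf E\subset\mathsf C$. Applying this twice shows that the intersection of two closed configurations is closed. Moreover, $\mathsf E$ lies in a closed configuration of weight at most $\omega(\mathsf E)$, namely a maximal one among its small extensions of minimum weight. So $\mathsf E$ has a least closed extension $\cl(\mathsf E)$, and $\omega(\cl(\mathsf E))\le\omega(\mathsf E)$.

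We use the following count twice. Let $A$ be a set of points and $J^*$ a set of blocks. Suppose that each block of $J^*$ has at least $2r$ points that lie in $A$ or in another block of $J^*$. Then
\begin{equation}\label{eq:count}
\Big|\bigcup_{f\in J^*}B_f\setminus A\Big|\le(K-r)|J^*|-\frac12\sum_{f\in J^*}|B_f\cap A| .
\end{equation}
Indeed, count a point outside $A$ once if it lies in a single block, and with weight $\frac12$ for each block containing it otherwise.

Let $\mathsf C$ be closed and $\mathsf E\supset\mathsf C$ small. By \eqref{eq:count} and closedness, every nonempty set of additional blocks of $\mathsf E$ contains a block with fewer than $2r$ points in $A$ or in the other blocks of the set. The additional blocks can therefore be ordered so that each meets $A$ and its predecessors in fewer than $2r$ points. We call this a \emph{peeling order}.

\subsection{A Positive Functional}

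For small $\mathsf C=(A,J)$, let $\mu_{\mathsf C}$ have density $\prod_{f\in J}\psi(u_{B_f})$ on $\{\pm1\}^A$. Its support is
\[
Z_{\mathsf C}=\{u:\ u(B_f)\in\{b_0,\dots,b_{q_0-1}\}\text{ for all }f\in J\}.
\]
Summing out blocks in reverse peeling order shows that $\mu_{\mathsf C}$ is a probability measure. It also shows that a closed $\mathsf C\subset\mathsf E$ has $\mu_{\mathsf C}$ as the marginal of $\mu_{\mathsf E}$. Define $L$ on $\cB_{d_0}$ by evaluating each monomial under $\mu_{\mathsf C}$, for any closed $\mathsf C$ containing its variables. Put
\[
X^0_f(u)=\frac{u(B_f)-b_0}{b_1-b_0},\qquad p_0(x)=\prod_{j=0}^{q_0-1}(x-j),\qquad p_f=p_0(X_f^0),\qquad I_d=\sum_{f=1}^Mp_f\,\cB_{d-q_0}.
\]
A block together with $j$ further points has weight at most $r+j\le q_0+j$. Hence $L$ vanishes on $I_{d_0}$.

In the rest of this part, and in Parts D and E, $\mathsf C$, $\mathsf C'$ and $\mathsf C''$ are closed and have weight at most $d_0/2$. Let $\cV_{\mathsf C}=L^2(\mu_{\mathsf C})$. Let $\cV_{\mathsf C}^\circ$ be the orthogonal complement in $\cV_{\mathsf C}$ of the sum of the $\cV_{\mathsf C'}$ with $\mathsf C'\subsetneq\mathsf C$. By induction, $\cV_{\mathsf C}$ is the sum of the $\cV_{\mathsf C'}^\circ$ with $\mathsf C'\subset\mathsf C$. We claim that
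\begin{equation}\label{eq:orth}
\cV_{\mathsf C}^\circ\perp\cV_{\mathsf C'}^\circ\ \text{ under }\mu_{\cl(\mathsf C\cup\mathsf C')}\qquad(\mathsf C\ne\mathsf C').
\end{equation}

Take $g$ and $g'$ in these two spaces, and suppose that $gg'$ has nonzero mean. Consider the blocks of $\cl(\mathsf C\cup\mathsf C')$ outside $J\cup J'$. If one of them has fewer than $2r$ points in $A\cup A'$ or in the others, it can be summed out without changing the mean. Repeat this until a set $J^*$ remains to which \eqref{eq:count} applies, with $A\cup A'$ in place of $A$. Let $Y\subset A\setminus A'$ and $Y'\subset A'\setminus A$ be the sets of points covered by $J^*$.

Summing over the variables outside $A$ writes the mean as the inner product in $\cV_{\mathsf C}$ of $g$ with a function of the variables in $(A\cap A')\cup Y$. If $\omega(\mathsf C\cap\mathsf C')+|Y|<\omega(\mathsf C)$, the closure of $\mathsf C\cap\mathsf C'$ with $Y$ adjoined is a proper part of $\mathsf C$, and this inner product is zero. Thus $|Y|\ge\omega(\mathsf C)-\omega(\mathsf C\cap\mathsf C')$, and likewise for $Y'$. Let $\mathsf E$ be $\mathsf C\cup\mathsf C'$ with the blocks $J^*$ adjoined. It is small, and \eqref{eq:count} gives
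\[
\omega(\mathsf E)\le\omega(\mathsf C)+\omega(\mathsf C')-\omega(\mathsf C\cap\mathsf C')-\frac{|Y|+|Y'|}2\le\frac{\omega(\mathsf C)+\omega(\mathsf C')}2 .
\]
But $\mathsf E$ extends both closed configurations, and at least one of them properly. This contradiction proves \eqref{eq:orth}.

Now let $g=\sum_{\mathsf C}g_{\mathsf C}$, where $g_{\mathsf C}\in\cB_{d_0/2}$ involves only the variables of $\mathsf C$. Write $(g_{\mathsf C})_{\mathsf C'}$ for its component in $\cV_{\mathsf C'}^\circ$. By \eqref{eq:orth},
\begin{equation}\label{eq:pars}
L(g^2)=\sum_{\mathsf C'}\Big\|\sum_{\mathsf C\supset\mathsf C'}(g_{\mathsf C})_{\mathsf C'}\Big\|^2 .
\end{equation}

\subsection{Polynomials on a Closed Configuration}

Let $d\le d_0/2$, and let $Q_d(\mathsf C)\subset\cV_{\mathsf C}$ consist of the restrictions of polynomials of degree at most $d$ in $u_A$. We prove two statements.

\emph{(i) A polynomial in $u_A$ of degree at most $d$ that vanishes on $Z_{\mathsf C}$ belongs to $I_d$. Moreover,}
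\begin{equation}\label{eq:local}
\dim Q_d(\mathsf C)=[x^d]\,\frac{(1+x)^{|A|}(1-x^{q_0})^{|J|}}{1-x},
\end{equation}
\emph{where $[x^d]$ denotes the coefficient of $x^d$.}

Build $\mathsf C$ from the empty configuration in a peeling order, and argue by induction for all degrees up to $d$. When block $f$ is added, let $U$ be its old points and $W$ its new points, so that $|U|<2r$. Given the old variables, the constraint confines $u_W$ to the $q_0$ slices $u(W)=b_j-u(U)$. Each vector in these slices has at least $3K/8-2r\ge d$ entries of either sign.

We use Gottlieb's theorem~\cite{Got} that the inclusion matrix between the subsets of two given sizes has full rank. First, it implies that multiplication by $u(W)$, modulo lower degrees, is injective from degree $j-1$ to degree $j$ for $j\le d$. Second, it implies that polynomials in $u_W$ of degree at most $d$ span at least $\binom{|W|}d$ dimensions on each slice. Comparing dimensions, such a polynomial that vanishes on a slice is the linear equation of the slice times a polynomial of lower degree. If it vanishes on all $q_0$ slices, it is $p_f$ times a polynomial whose degree is lower by $q_0$.

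In each degree $j\le d$, choose homogeneous polynomials $h_\alpha(u_W)$ that form a basis of a complement to the leading parts of multiples of $u(W)^{q_0}$. There are $[x^j](1+x)^{|W|}(1-x^{q_0})$ of them. By the previous paragraph, the $h_\alpha$ are linearly independent on the union of the slices, for any value of the old variables. Reducing in order of descending degree in $u_W$, any polynomial of degree at most $d$ is congruent modulo $p_f\cB_{d-q_0}$ to $\sum_\alpha g_\alpha h_\alpha$. Here $g_\alpha$ involves only old variables and has degree at most $d-\deg h_\alpha$. This sum vanishes on the new support exactly when each $g_\alpha$ vanishes on the old one. This proves the induction step. Each point outside all blocks contributes a factor $1+x$, and (i) follows.

\emph{(ii) If $g\in Q_d(\mathsf C)$ lies in $\sum_{\mathsf C'\subsetneq\mathsf C}\cV_{\mathsf C'}$, then it lies in $\sum_{\mathsf C'\subsetneq\mathsf C}Q_d(\mathsf C')$.}

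For $\mathsf C'\subsetneq\mathsf C$ we construct a linear map $T_{\mathsf C'}:\cV_{\mathsf C}\to\cV_{\mathsf C'}$. Fix a peeling order from $\mathsf C'$ to $\mathsf C$. First average uniformly over the points of $A\setminus A'$ that lie in no block of $\mathsf C$. Then eliminate the additional blocks in reverse order, as follows. For block $f$, with $U$ and $W$ as above, fix the old variables and average the function over each of the $q_0$ slices. Interpolate these averages by a polynomial of degree less than $q_0$ in $u(W)$. Take the mean of this polynomial under uniform $u_W$.

This step does not raise the degree of a polynomial. Indeed, it symmetrizes the polynomial in $u_W$, takes the remainder on division by $p_f$ in the variable $u(W)$, and averages. So $T_{\mathsf C'}$ maps $Q_d(\mathsf C)$ into $Q_d(\mathsf C')$. It is also the identity on $\cV_{\mathsf C'}$.

Next, suppose that a function depends only on the points of some $\mathsf C''\subset\mathsf C$. If $f\in J''$, then $B_f\subset A''$, and the step creates no dependence on points outside $A''$. If $f\notin J''$, then by \eqref{eq:meet} the function involves fewer than $r\le q_0$ points of $W$. Its slice average is then already a polynomial of degree less than $q_0$ in $u(W)$, so the step is the uniform average over $u_W$. Again no new dependence is created. Hence $T_{\mathsf C'}$ maps $\cV_{\mathsf C''}$ into itself.

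It follows that the product $T=\prod_{\mathsf C'\subsetneq\mathsf C}(1-T_{\mathsf C'})$, taken in any order, annihilates every $\cV_{\mathsf C''}$ with $\mathsf C''\subsetneq\mathsf C$. For $g$ as in (ii) we get $g=(1-T)g$. Expanding the product proves (ii).

\subsection{The Null Space and Its Dimension}

Fix $d\le d_0/2$. For each closed $\mathsf C$ of weight at most $d$, choose a complement $N_{\mathsf C}$ of $\sum_{\mathsf C'\subsetneq\mathsf C}Q_d(\mathsf C')$ in $Q_d(\mathsf C)$. Represent it by polynomials of degree at most $d$ in $u_A$. The variables of a monomial in $\cB_d$ have a closure of weight at most $d$. So by (i), every element of $\cB_d$ is congruent modulo $I_d$ to a sum $g=\sum g_{\mathsf C}$ with $g_{\mathsf C}\in N_{\mathsf C}$.

Suppose that not all $g_{\mathsf C}$ vanish, and take $\mathsf C$ maximal with $g_{\mathsf C}\ne0$. By (ii), $(g_{\mathsf C})_{\mathsf C}\ne0$. Then \eqref{eq:pars} gives $L(g^2)>0$. We conclude that
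\begin{equation}\label{eq:pd}
L(g^2)>0\qquad\text{for all }g\in\cB_d\setminus I_d .
\end{equation}
We also conclude that $\cB_d/I_d=\bigoplus_{\mathsf C}N_{\mathsf C}$ and $Q_d(\mathsf C)=\bigoplus_{\mathsf C'\subset\mathsf C}N_{\mathsf C'}$.

Consider pairs consisting of a set $A^*$ of points and a set $J^*$ of blocks, with $|A^*|+q_0|J^*|\le d$. Give each pair the sign $(-1)^{|J^*|}$. The configuration that it generates has weight at most $|A^*|+r|J^*|\le d$. Let $\chi(\mathsf C)$ be the signed number of pairs for which this configuration has closure $\mathsf C$. Equation \eqref{eq:local} says that $\dim Q_d(\mathsf C)=\sum_{\mathsf C'\subset\mathsf C}\chi(\mathsf C')$. By induction, $\dim N_{\mathsf C}=\chi(\mathsf C)$. Summing over $\mathsf C$ yields
\begin{equation}\label{eq:hilbert}
\dim\cB_d/I_d=[x^d]\,\frac{(1+x)^k(1-x^{q_0})^M}{1-x}\qquad(d\le d_0/2).
\end{equation}

\subsection{Perturbation}

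For an arbitrary affine map $X=(X_1,\dots,X_M)$, put $I_d^j(X)=\sum_{f\le j}p_0(X_f)\cB_{d-q_0}$. Property \eqref{eq:expand} passes to subfamilies of blocks. So \eqref{eq:hilbert} holds for $I_d^j(X^0)$, with $j$ in place of $M$. Comparing the formulas for $j$ and $j+1$ shows that multiplication by $p_0(X_{j+1})$, as a map
\[
\cB_{d-q_0}/I_{d-q_0}^j(X)\longrightarrow\cB_d/I_d^j(X),
\]
is injective at $X=X^0$. Its cokernel is $\cB_d/I_d^{j+1}(X)$. Injectivity is an open condition. By induction on $j$, all the spaces $I_d^j(X)$ with $d\le d_0/2$ have constant dimension near $X^0$, and hence vary continuously with $X$.

Let $d=qD$, so that $2d=d_0/2$, and fix a complement $\mathcal N$ of $I_d$ in $\cB_d$. For $X$ near $X^0$, continuity provides a functional $L_X$ on $\cB_{2d}$, close to $L$, with $L_X1=1$ and $L_X=0$ on $I_{2d}^M(X)$. In a small enough neighborhood $\cO$ of $X^0$, the form $L_X(g^2)$ remains positive definite on $\mathcal N$ by \eqref{eq:pd}, and $\cB_d=\mathcal N\oplus I_d^M(X)$. Since $I_d^M(X)\cB_d\subset I_{2d}^M(X)$, it follows that $L_X(g^2)\ge0$ on all of $\cB_d$.

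Finally, for $F\in\cF_{2D}$ let $\hat F$ be the polynomial of degree less than $q_0$ in each variable that agrees with $F$ on $\{0,\dots,q_0-1\}^M$. Define
\[
\pE F=L_X\big(\hat F(X(u))\big).
\]
If $F\in\cF_j$, then $\deg\hat F\le j(q_0-1)$. Reduction modulo the polynomials $p_0(x_f)$ does not raise degrees. So for $g\in\cF_D$ we have $\pE g^2=L_X(\hat g(X(u))^2)\ge0$. Similarly, for affine $\lambda$ and $F\in\cF_{2D-1}$ we have $\pE[\lambda F]=L_X(\lambda(X(u))\hat F(X(u)))$, which is zero if $\lambda$ vanishes on the image of $X$. Thus $\pE$ is a pseudo-expectation of level $D$ carried by that image. \qed

\end{document}
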